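\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{fact}{Fact}

\newcommand{\script}[1]{\mathcal{#1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\FQ}{\mathbb{F}_Q}

\begin{document}

\title{The Memory-Rate Tradeoff of Coded Caching\\ Is Not Semialgebraic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A server with $N$ files broadcasts to $K$ users, each of which has a cache of size $M$. The minimum broadcast rate $R^*(M)$ is unknown in general, and it is piecewise linear in the cases that have been solved. We show that it is not always piecewise linear, and that in general it cannot be described by finitely many polynomial inequalities. This already happens for four files and three users. For that system, as $M\rightarrow0$, the difference $R^*(M)-(3-5M/3)$ is at least of order $M/\log(1/M)$ and at most $M/(\log(1/M))^{1/2-o(1)}$. For each $K\geq3$ we prove the same behavior for all but at most $K-3$ library sizes in the range $K<N<K(K+1)/2$. The converse uses an infinite family of non-Shannon inequalities, and the achievability uses a nonlinear code built from integer points on spheres. We also show that $K<N<K(K+1)/2$ is exactly the range in which linear codes fail to be optimal for small caches.
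\end{abstract}

\section{Introduction}

Consider a server that holds $N$ independent files of equal size and reaches $K$ users over one error-free broadcast link. Each user has a cache that is $M$ times the size of a file. The caches are filled before any request is known. Each user then asks for one file, and the server sends a single message from which every user, with the help of its cache, must recover the file it asked for. The goal is to minimize the worst-case length of this message. The minimum, in units of files, is the \emph{memory-rate tradeoff} $R^*(M)$.

Coding helps even in the smallest systems. Suppose there are two users and every file is split into two halves. User 1 stores all first halves and user 2 stores all second halves. If they ask for $A=(A_1,A_2)$ and $B=(B_1,B_2)$, then the one packet $A_2+B_1$ serves both. This is the \emph{coded caching problem} of Maddah-Ali and Niesen \cite{man}.

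The exact tradeoff has been open since the problem was posed. It is known under the restriction that caches hold uncoded bits \cite{yma-uncoded}, and work in \cite{yma} determines it within a factor of $2.00884$ without that restriction. Complete solutions exist for two users, for $(N,K)=(2,3)$, and for some other small systems such as $(N,K)=(6,3)$ \cite{man}\cite{tian}\cite{yma}. These solutions all have the same form: finitely many linear codes give corner points, and finitely many linear inequalities show that the segments between them are optimal. Work on the open cases aims at answers of this form as well. For example, \cite{tian} computes polygonal outer bounds by linear programming, and \cite{caoxu} finds the polygon achieved by linear codes for $(N,K)=(3,3)$. This raises a basic question: is the tradeoff always a polygon?

We show that it is not. For $(N,K)=(4,3)$, and for infinitely many other systems, the achievable region is not even \emph{semialgebraic}. That is, it is not a finite union of sets defined by finitely many polynomial equations and inequalities. Hence no finite list of codes with memory sharing attains it, no finite linear program computes it, and no piecewise algebraic formula expresses it. The obstruction is at small memory, where \cite{yma} gives a lower bound $R^*(M)\geq K-\sigma M$ with an explicit slope $\sigma$. We prove that $R^*$ is tangent to this line at $M=0$, but exceeds it by $M^{1+o(1)}$. No algebraic curve behaves this way.

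The closest earlier results concern the entropy region itself. Its closure is not polyhedral for four variables \cite{matus}, and it was recently shown not to be semialgebraic (see \cite{rs-entropy} and the references there). The argument in \cite{rs-entropy} traps a boundary between the inequalities of \cite{dfz} and examples related to Ruzsa-Szemer\'edi graphs. Our proof has the same two-sided shape, with related tools on each side. However, results on the entropy region do not transfer to caching. A caching system has only the two parameters $N$ and $K$, so there is no freedom to design a network around a given distribution. Further, one placement must work for every demand, and the files must be exactly independent.

The next section gives the model and states the results. Section \ref{section:converse} proves the converse, and Section \ref{section:code} constructs the code. Section \ref{section:linear} treats linear codes.

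\section{The Small Memory Caching Problem} \label{section:model}

Write $[k]=\{1,\ldots,k\}$. Logarithms are base 2. The files $W_1,\ldots,W_N$ are independent and uniform, and each has $F$ bits. A \emph{code} with memory $M$, rate $R$, and error $\eta$ consists of the following:
\begin{itemize}
\item For each user $k$, a function $Z_k$ of the files with at most $MF$ bits.
\item For each demand $d\in[N]^K$, a function $X_d$ of the files with at most $RF$ bits.
\item For each $d$ and $k$, an estimate of $W_{d_k}$ computed from $(X_d,Z_k)$. For each $d$, all $K$ estimates are correct with probability at least $1-\eta$.
\end{itemize}
A pair $(M,R)$ is \emph{achievable} if, for every $\eta>0$ and all large $F$, there is a code with memory $M+\eta$, rate $R+\eta$, and error $\eta$. The achievable region is closed, and it is convex by memory sharing. Its lower boundary is $R^*(M)$, and $R^*(M)\leq K$. A code is \emph{linear} if the files are vectors over a finite field and all $Z_k$ and $X_d$ are linear maps. Define $R_{lin}(M)$ in the same way as $R^*(M)$, using linear codes over arbitrary finite fields.

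Unless stated otherwise, we assume:
\begin{equation} \label{eq:range}
K\geq3 \: \: , \: \: K<N<K(K+1)/2
\end{equation}
All constants, including those hidden in $O(\cdot)$, depend only on $N$ and $K$. For $k\in[K]$ define:
\[ N_k=N-k+1 \: \: , \: \: \rho_k=\frac{k+(k+1)+\cdots+K}{N_k} \]
Let $\sigma=\max_k\rho_k$, and let $\ell$ be the largest index with $\rho_\ell=\sigma$. With $\rho_{K+1}=0$ we have:
\begin{equation} \label{eq:rho}
\rho_k=\rho_{k+1}+(k-\rho_{k+1})/N_k
\end{equation}
Thus $\rho_k$ is an average of $k$ and $\rho_{k+1}$ with positive weights. Since $\rho_K\leq K/2<K-1$, all $\rho_k$ are below $K-1$. Also $\sigma\geq\rho_1>1$. The inequality $\rho_\ell>\rho_{\ell+1}$ gives $\sigma<\ell$, and then $\rho_{\ell-1}\leq\rho_\ell$ gives $\sigma\geq\ell-1$. In summary:
\begin{equation} \label{eq:ell}
1<\sigma<K-1 \: \: , \: \: \ell=\lfloor\sigma\rfloor+1 \: \: , \: \: 2\leq\ell\leq K-1
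\end{equation}

Theorem 2 of \cite{yma} (with its parameters $s=K$ and $\alpha=1$) states that $R^*(M)\geq K-\sigma M$. We study the gap:
\[ G(M)=R^*(M)-(K-\sigma M) \]

\begin{thm} \label{thm:main}
Suppose \eqref{eq:range} holds. There are positive constants $c_1,c_2$ such that the following hold for all sufficiently small $M>0$.

(a) If $\sigma$ is not an integer, then:
\[ G(M)\geq\frac{c_1M}{\log(1/M)} \]

(b) Whether or not $\sigma$ is an integer:
\[ G(M)\leq c_2M\sqrt{\frac{\log\log(1/M)}{\log(1/M)}} \]
\end{thm}
\begin{IEEEproof}
Part (a) is proven in Section \ref{section:converse}, and part (b) in Section \ref{section:code}.
\end{IEEEproof}

As an example, for $K=3$ we have $\sigma=5/3$ when $N=4$, and $\sigma=5/4$ when $N=5$. For general $K$, the value of $\sigma$ is strictly decreasing in $N$. By \eqref{eq:ell}, it is an integer for at most $K-3$ of the $K(K-1)/2-1$ library sizes in \eqref{eq:range}.

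We use two known facts. The first follows from the Puiseux expansion of a semialgebraic function \cite{bpr}. The second is proven in \cite{tian} by running all $N!K!$ relabelings of a code on separate parts of the files.

\begin{fact} \label{fact:puiseux}
If $f$ is positive and semialgebraic on an interval $(0,x_0)$, there is a rational number $a$ such that $f(x)/x^a$ has a finite positive limit as $x\rightarrow0$.
\end{fact}

\begin{fact} \label{fact:symmetry}
Every code yields a \emph{symmetric} code with the same memory and rate, meaning a code whose joint entropies are unchanged when users and files are relabeled. The error grows by a factor of at most $N!K!$, and linearity is preserved.
\end{fact}

\begin{cor} \label{cor:main}
If \eqref{eq:range} holds and $\sigma$ is not an integer, then the achievable region is not semialgebraic. It has infinitely many extreme points in every neighborhood of $(0,K)$.
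\end{cor}
\begin{IEEEproof}
If the region is semialgebraic, then so are its lower boundary $R^*$ and the function $G$. By Theorem \ref{thm:main}(a), $G$ is positive near $0$, so Fact \ref{fact:puiseux} supplies an exponent $a$. Part (a) forces $a\leq1$, while part (b) forces $a>1$. This is a contradiction. The same two bounds show that $R^*$ is not affine on any interval $[0,M_0]$, which gives the second statement.
\end{IEEEproof}

\section{Lower Bounds from Non-Shannon Inequalities} \label{section:converse}

The converse has two steps. We first show that a code close to the line $K-\sigma M$ has caches of a very particular form. We then show that this form is in conflict with decoding.

\subsection{The Structure of Nearly Tight Codes}

Fix a symmetric code, and divide all entropies by $F$. Let $X$ be the broadcast for the demand $(1,\ldots,K)$. Write $W_{[k]}=(W_1,\ldots,W_k)$ and $Z_{[k]}=(Z_1,\ldots,Z_k)$. Fano's inequality gives $H(W_k|X,Z_k)\leq\zeta$, where $\zeta=\eta+1/F$. Define:
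\begin{align*}
\Delta&=R-K+\sigma M+(K+1)\zeta \\
z_j&=I(Z_1;W_j|W_{[j-1]}) \: \: , \: \: j\in[N] \\
\delta_k&=I(X;Z_k|W_{[k-1]}) \: \: , \: \: k\in[K]
\end{align*}
By symmetry, $z_j$ is the information that any cache holds about any file, given any $j-1$ other files. The files are independent, so $z_1\leq\cdots\leq z_N$. Likewise, $\delta_k$ is the information between $X$ and any cache, given the files requested by any $k-1$ other users.

\begin{lem} \label{lem:structure}
We have $\Delta\geq\zeta$, and:

(a) $\delta_k=O(\Delta)$ for all $k\in[K]$.

(b) $z_j=O(\Delta)$ for all $j<\sigma$.

(c) $z_N-z_\ell=O(\Delta)$.

(d) $z_N\geq M/N-O(\Delta)$.
\end{lem}
\begin{IEEEproof}
See Appendix A.
\end{IEEEproof}

Suppose $\sigma$ is not an integer and $\Delta$ is small. Then a cache says almost nothing about any $\ell-1$ files, and it says almost the same amount about each further file. In this respect it resembles the syndrome of an MDS code of dimension $\ell-1$ applied across the files.

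\subsection{A Family of Information Inequalities}

The next lemma is of the same kind as Theorem 10 of \cite{dfz}, but has different conditional terms. Its proof uses the copy technique of Zhang and Yeung \cite{zy}. The idea of halving an information quantity with each copy, at an additive cost, appears in the analysis of the family of \cite{dfz} (see \cite{csirmaz}).

\begin{lem} \label{lem:halving}
Let $X,Y,B,C$ be random variables on finite sets, and define:
\[ \script{E}=I(X;Y|B)+I(X;Y|C)+I(Y;B|X)+I(Y;C|X) \]
Then for every integer $t\geq0$:
\begin{equation} \label{eq:halving}
I(X;Y)\leq I(B;C)+2^{-t}H(X)+6t\script{E}
\end{equation}
\end{lem}
\begin{IEEEproof}
Suppose $P$ and $P''$ are conditionally independent given $(P',Y)$. Then:
\begin{equation} \label{eq:triangle}
I(Y;P|P'')\leq I(Y;P|P')+I(Y;P'|P'')
\end{equation}
Indeed, the left side is at most $I(Y;P'|P'')+I(Y;P|P',P'')$, and $I(Y;P|P',P'')\leq I(Y,P'';P|P')=I(Y;P|P')$.

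We show by induction that for each $t$ there is a variable $V$, jointly distributed with $(X,Y)$, such that:
\begin{align}
&I(Y;V|X)\leq2t\script{E} \: \: , \: \: I(Y;X|V)\leq2t\script{E} \label{eq:ind1} \\
&I(V;X,Y)\leq I(B;C)+2^{-t}H(X)+4t\script{E} \label{eq:ind2}
\end{align}
This proves the lemma, because $I(X;Y)\leq I(V;Y)+I(Y;X|V)$.

For $t=0$ take $V=X$. Now suppose $V$ works for $t$. Take $V$ conditionally independent of $(B,C)$ given $(X,Y)$. Then:
\begin{align*}
I(V;B)+I(V;C)&\leq I(V;B,C)+I(B;C) \\
&\leq I(V;X,Y)+I(B;C)
\end{align*}
The roles of $B$ and $C$ are symmetric, so we may assume:
\begin{equation} \label{eq:half}
I(V;B)\leq I(B;C)+2^{-t-1}H(X)+2t\script{E}
\end{equation}
By \eqref{eq:triangle} with $P'=X$, both $I(Y;V|B)$ and $I(Y;B|V)$ are at most $(2t+1)\script{E}$.

Let $V'$ be conditionally independent of $X$ given $(B,Y)$, with $(V',B,Y)$ distributed as $(V,B,Y)$. By \eqref{eq:triangle} with $P'=B$, both $I(Y;V'|X)$ and $I(Y;X|V')$ are at most $(2t+2)\script{E}$. Finally:
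\[ I(V';X,Y)\leq I(V';B,Y)=I(V;B)+I(Y;V|B) \]
Together with \eqref{eq:half}, this shows that $V'$ satisfies \eqref{eq:ind1} and \eqref{eq:ind2} for $t+1$.
\end{IEEEproof}

Inequality \eqref{eq:halving} is linear in the entropies. By averaging, it remains true when every term is conditioned on a further random variable.

\subsection{Proof of Theorem \ref{thm:main}(a)}

Suppose $\sigma$ is not an integer. Then $\ell-1<\sigma$, so $z_{\ell-1}=O(\Delta)$. Because $\ell+1\leq K$, we can define:
\[ B=W_{\ell-1} \: , \: C=W_\ell \: , \: A=W_{\ell+1} \: , \: Z=Z_{\ell+1} \]
Because $N\geq\ell+2$, the file $W_N$ is not one of the first $\ell+1$ files. Let $U$ be conditionally independent of $X$ given $(W_{[\ell+1]},Z)$, with $(U,W_{[\ell+1]},Z)$ distributed as $(W_N,W_{[\ell+1]},Z)$. Define $Y=(Z,U)$.

\emph{For the rest of this proof, all information quantities are conditioned on $W_{[\ell-2]}$.} For each $P\in\{A,B,C\}$, the definition of $U$ gives:
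\begin{gather*}
I(U;Z)=z_{\ell-1} \: \: , \: \: I(U;Z,P)=z_\ell \\
I(U;Z,A,B,C,X)=z_{\ell+2}
\end{gather*}
By Lemma \ref{lem:structure}(c) it follows that:
\begin{equation} \label{eq:flat}
I(U;A,B,C,X|Z,P)=z_{\ell+2}-z_\ell=O(\Delta)
\end{equation}

We now bound the terms of $\script{E}$. Using \eqref{eq:flat} with $P=B$:
\[ I(X;Y|B)=\delta_\ell+I(X;U|Z,B)=O(\Delta) \]
Using $H(A|X,Z)\leq\zeta$, and then \eqref{eq:flat} with $P=A$:
\begin{align*}
I(Y;B|X)&=I(Z;B|X)+I(U;B|X,Z) \\
&\leq I(Z;B,X)+\zeta+I(U;B|X,Z,A) \\
&\leq z_{\ell-1}+\delta_\ell+\zeta+I(U;B,X|Z,A) \\
&=O(\Delta)
\end{align*}
The same bounds hold with $C$ in place of $B$. Hence $\script{E}=O(\Delta)$. On the other hand, by Lemma \ref{lem:structure}:
\begin{align*}
I(X;Y)&\geq I(X;U|Z)\geq I(A;U|Z)-\zeta \\
&=z_\ell-z_{\ell-1}-\zeta\geq M/N-O(\Delta)
\end{align*}
Since $I(B;C)=0$ and $H(X)\leq R$, Lemma \ref{lem:halving} gives a constant $\kappa$ such that $M/N\leq2^{-t}R+\kappa t\Delta$ for all $t\geq1$.

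Apply this to symmetric codes whose memory and rate tend to $(M,R^*(M))$, with $\zeta\rightarrow0$. Then $\Delta\rightarrow G(M)$, and so:
\[ M/N\leq2^{-t}K+\kappa tG(M) \: \: \: \: \forall t\geq1 \]
Choosing $t=\lceil\log(2NK/M)\rceil$ gives $G(M)\geq M/(2N\kappa t)$. This proves part (a).

\section{A Nonlinear Code for Small Caches} \label{section:code}

In the code below, the server does not identify the $K$ requested files. It names a \emph{list} of candidate $K$-tuples that contains the true one, which saves as many bits as the logarithm of the list size. Each file is read as a large table. A user caches the address of a position at which the $N$ tables satisfy a fixed relation. For example, when $(N,K)=(4,3)$ it caches a position at which all four tables agree. The lists are designed so that all candidates that satisfy the relation at the position cached by user $k$ have the same $k$th file.

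\subsection{Local Tests that Determine One Coordinate}

Let $n$ be a large integer, and define:
\[ q=n^{n^2} \: \: , \: \: s=\ell+(\ell+1)+\cdots+K \]
Note that $\sigma=s/N_\ell$. Write $x^+=\max[x,0]$.

\begin{lem} \label{lem:tests}
For all large $n$ there are a number $\Gamma\geq1$ with $\log\Gamma=O(n\log n)$, a set $\script{V}$ with $|\script{V}|\leq(\Gamma q)^K$, and a set $\script{C}\subseteq\script{V}^K$ with $|\script{C}|\geq q^s/\Gamma$, for which the following holds. For each $k\in[K]$ there are jointly distributed random subsets $\script{A}_1,\ldots,\script{A}_K$ of $\script{V}$ such that, with $T(w)=\{j:w_j\in\script{A}_j\}$:

(a) For every outcome, all $w\in\script{C}$ with $T(w)=[K]$ have the same coordinate $w_k$.

(b) The distribution of $T(w)$ is the same for all $w\in\script{C}$.

(c) For all $w\in\script{C}$ and $T\subseteq[K]$:
\begin{align*}
\Pr[T(w)=T]&\leq q^{-(|T|-\ell+1)^+} \\
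\Pr[T(w)=[K]]&\geq q^{-(K-\ell+1)}/\Gamma
\end{align*}
\end{lem}
\begin{IEEEproof}
See Appendix B.
\end{IEEEproof}

The proof restricts integer vectors to a fixed Gram matrix. This is a version of Behrend's sphere construction \cite{behrend}, which also underlies the graphs of \cite{rs} and the protocol of \cite{cfl}.

\subsection{Hiding the Tests in Uniform Symbols}

The files are uniform and independent, so each candidate in a random list must have this distribution too. The next lemma achieves this exactly. Let $Q$ be the power of two that satisfies:
\[ 2^{K+1}\Gamma q\leq Q<2^{K+2}\Gamma q \]

\begin{lem} \label{lem:mask}
Let $\script{D}\subseteq\FQ^K$ be a linear MDS code of dimension $\ell-1$, and let $k\in[K]$. There are jointly distributed random functions $\phi_1,\ldots,\phi_K$ from $\script{V}$ to $\FQ$ such that, with $\phi(w)=(\phi_1(w_1),\ldots,\phi_K(w_K))$:

(a) For every outcome, all $w\in\script{C}$ with $\phi(w)\in\script{D}$ have the same coordinate $w_k$.

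(b) For every $w\in\script{C}$, the vector $\phi(w)$ is uniform on $\FQ^K$.
\end{lem}
\begin{IEEEproof}
For $e\in\FQ^K$ and $S\subseteq[K]$, let $e_S$ be $e$ with its entries outside $S$ set to zero. Call $e$ \emph{admissible} if $e_S\notin\script{D}$ for every nonempty $S$. The code $\script{D}$ has no word of weight one, so each nonempty $S$ rules out a proper subspace. Since $2^K/Q\leq1/2$, at least half of all vectors are admissible.

First consider the following \emph{test mode}. Independently draw the sets $\script{A}_j$ of Lemma \ref{lem:tests}, a uniform codeword $c\in\script{D}$, and a uniform admissible vector $e$. Define $\phi_j=c_j$ on $\script{A}_j$, and $\phi_j=c_j+e_j$ outside $\script{A}_j$. Then:
\[ \phi(w)=c+e_{[K]\setminus T(w)} \]
Hence $\phi(w)\in\script{D}$ if and only if $T(w)=[K]$, and so (a) holds in this mode. By Lemma \ref{lem:tests}(b), the distribution $\nu$ of $\phi(w)$ does not depend on $w\in\script{C}$. Define:
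\[ p=\frac{Q^{-(K-\ell+1)}}{\Pr[T(w)=[K]]}\leq\Gamma(q/Q)^{K-\ell+1}<1 \]
Since $|\script{D}|=Q^{\ell-1}$, we have $p\nu(x)=Q^{-K}$ for all $x\in\script{D}$.

Next take $x\notin\script{D}$. If $e$ were uniform on $\FQ^K$, then for fixed $T$ the vector $c+e_{[K]\setminus T}$ would be uniform on a subspace of codimension $(|T|-\ell+1)^+$. Conditioning $e$ to be admissible at most doubles each probability. Only sets with $|T|\leq K-1$ can produce $x$, so Lemma \ref{lem:tests}(c) gives:
\begin{align*}
p\nu(x)&\leq2pQ^{-K}\sum_{T\neq[K]}(Q/q)^{(|T|-\ell+1)^+} \\
&\leq2^{K+1}\Gamma(q/Q)Q^{-K}\leq Q^{-K}
\end{align*}
Therefore $\nu'(x)=(Q^{-K}-p\nu(x))/(1-p)$ is a probability distribution on $\FQ^K$ that vanishes on $\script{D}$.

Now use the test mode with probability $p$. Otherwise, draw $x$ from $\nu'$ and let each $\phi_j$ be the constant function $x_j$. In the second case no $w$ has $\phi(w)\in\script{D}$, so (a) still holds. The distribution of $\phi(w)$ is $p\nu+(1-p)\nu'$, which is uniform.
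\end{IEEEproof}

\subsection{Placement and Delivery}

Let $J=n^3Q^{N_\ell}$. A \emph{block} consists of a header in $\FQ^K$ and a table over $\FQ$ with $K$ rows and $J$ columns. It has $F_0=K(J+1)\log Q$ bits, and $\log F_0=O(n^2\log n)$. Each file consists of $b$ blocks, where $b\rightarrow\infty$ with $n$ fixed. (Fewer than $F_0$ leftover bits per file can be sent uncoded at a vanishing cost in rate.) The $i$th blocks of the $N$ files form \emph{layer} $i$. Fix a Reed-Solomon code over $\FQ$ of length $N$ and dimension $\ell-1$.

{\bf Placement:} In a given layer, call column $a\in[J]$ \emph{good for user $k$} if the $N$ table entries in position $(k,a)$ form a codeword. For each layer, user $k$ stores the index of its first good column, or an arbitrary index if there is none. This takes $\lceil\log J\rceil$ bits per layer.

The columns are good independently, each with probability $Q^{-N_\ell}$. Call a layer \emph{bad} if some user has no good column in it. Layers are bad independently, each with probability at most $K\exp(-n^3)$.

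{\bf Lists:} Fix a demand $d$ with distinct entries. Let $\script{D}$ be the restriction of the Reed-Solomon code to the coordinates $d_1,\ldots,d_K$. This is an MDS code of dimension $\ell-1$. For each $(k,a)\in[K]\times[J]$, independently draw functions $\phi^{k,a}_1,\ldots,\phi^{k,a}_K$ from Lemma \ref{lem:mask}, applied with index $k$. Also draw independent uniform vectors $u_1,\ldots,u_K\in\FQ^K$, and fix an injection $\iota:\script{V}\rightarrow\FQ^K$. For $w\in\script{C}$, let $\Psi(w)$ be the $K$-tuple of blocks whose $j$th block has:
\begin{itemize}
\item Header $\iota(w_j)+u_j$.
\item Table entry $\phi^{k,a}_j(w_j)$ in position $(k,a)$.
\end{itemize}
The headers make $\Psi$ injective. By Lemma \ref{lem:mask}(b), each $\Psi(w)$ is uniform over all $K$-tuples of blocks. Hence any fixed tuple lies in the list $\Psi(\script{C})$ with probability exactly $\gamma=|\script{C}|2^{-KF_0}$.

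We now use a random covering, as is done for index coding in \cite{alon}. Draw $\lceil KF_0b\gamma^{-b}\rceil$ sequences $(\Psi_1,\ldots,\Psi_b)$, with all maps independent. Say that a sequence \emph{covers} a value of $(W_{d_1},\ldots,W_{d_K})$ if, for each $i$, the requested blocks of layer $i$ lie in $\Psi_i(\script{C})$. A fixed value is left uncovered with probability at most $\exp(-KF_0b)$, and there are $2^{KF_0b}$ values. So there is a choice of sequences that covers them all. Fix such a choice as the codebook for $d$.

{\bf Delivery:} The server sends the index of a covering sequence. It also sends one bit per layer to mark the bad layers, and it sends the requested blocks of the bad layers uncoded. It declares an error if more than $2K\exp(-n^3)b$ layers are bad. The probability of this tends to zero as $b\rightarrow\infty$. For large $n$ we have $2K^2F_0\exp(-n^3)\leq1$. Thus, for large $b$, the number of bits sent per layer is at most:
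\begin{equation} \label{eq:load}
KF_0-\log|\script{C}|+3
\end{equation}
If the demand has a repeated entry, the server sends the at most $K-1$ requested files uncoded. This also meets \eqref{eq:load}, because $\log|\script{C}|\leq K^2\log Q\leq F_0$.

{\bf Decoding:} Consider a layer that is not bad. User $k$ knows the map $\Psi$ for this layer, and it knows that the requested blocks equal $\Psi(w)$ for some $w\in\script{C}$. If $a$ is its cached column, then $\phi^{k,a}(w)\in\script{D}$. By Lemma \ref{lem:mask}(a), this determines $w_k$. The $k$th block of $\Psi(w)$ depends only on $w_k$, so user $k$ recovers its block.

\subsection{Proof of Theorem \ref{thm:main}(b)}

The code achieves the pair:
\[ M_n=\frac{\lceil\log J\rceil}{F_0} \: \: , \: \: R_n=K-\frac{\log|\script{C}|-3}{F_0} \]
Recall that $\log q=n^2\log n$. We have:
\begin{align*}
\lceil\log J\rceil&=N_\ell\log q+O(n\log n) \\
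\log|\script{C}|&\geq s\log q-O(n\log n)
\end{align*}
Since $\sigma=s/N_\ell$ and $M_n\geq1/F_0$, there is a constant $\kappa$ such that for all large $n$:
\[ K-R_n\geq(\sigma-\kappa/n)M_n \: \: , \: \: M_n\geq2^{-\kappa n^2\log n} \]
Memory sharing with the point $(0,K)$ gives $G(M)\leq\kappa M/n$ for all $M\leq M_n$. Given a small $M$, take the largest $n$ with $\kappa n^2\log n\leq\log(1/M)$. Then $M\leq M_n$, and $n$ is of order $\sqrt{\log(1/M)/\log\log(1/M)}$. This proves part (b).

\section{Linear Codes} \label{section:linear}

For linear codes, the logarithm in Theorem \ref{thm:main}(a) can be removed, and so can the condition on $\sigma$. The reason is that two subspaces have an intersection whose dimension equals their mutual information. This \emph{common information} technique is from \cite{hrsv}, and it is applied to the $(3,3)$ caching system in \cite{caoxu}.

Fix a symmetric linear code with error below $1/2$. Given $(X,Z_k)$, the file $W_k$ is uniform on a coset of a subspace, and this coset must be a single point. So decoding is exact, and we can take $\zeta=0$.

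\begin{lem} \label{lem:linear}
For such a code and all $j\in[K-2]$:
\[ z_{j+1}-z_j\leq z_{j+2}-z_{j+1}+2\delta_{j+1} \]
\end{lem}
\begin{IEEEproof}
Identify each variable with the span of its linear forms, and work modulo $W_{[j-1]}$. Let $B=W_j$, $C=W_{j+1}$, $A=W_{j+2}$, and $Z=Z_{j+2}$. Let $B'=X\cap B$ and $C'=X\cap C$. We have $I(X;B|B')=0$, and $A$ is determined by $(X,Z)$. Hence:
\begin{align*}
I(A;B|Z)-I(A;B'|Z)&\leq I(X;B|Z,B') \\
&=I(X;Z|B)-I(X;Z|B') \\
&=\delta_{j+1}-\delta_j+I(B';Z)
\end{align*}
The same holds for $C$ and $C'$. Further, $B'$ and $C'$ are independent, and both are functions of $X$. Hence:
\begin{align*}
&I(A;B'|Z)+I(A;C'|Z)-I(A;B,C|Z) \\
&\qquad\leq I(B';C'|Z) \\
&\qquad=I(B',C';Z)-I(B';Z)-I(C';Z) \\
&\qquad\leq\delta_j-I(B';Z)-I(C';Z)
\end{align*}
Adding the three inequalities gives:
\[ I(A;B|Z)+I(A;C|Z)-I(A;B,C|Z)\leq2\delta_{j+1} \]
The left side equals $2(z_{j+1}-z_j)-(z_{j+2}-z_j)$.
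\end{IEEEproof}

\begin{thm} \label{thm:linear}
If \eqref{eq:range} holds, there is a constant $c_3>0$ such that $R_{lin}(M)\geq K-(\sigma-c_3)M$ for all $M$. For $(N,K)=(4,3)$ we have $R_{lin}(M)\geq3-8M/5$.
\end{thm}
\begin{IEEEproof}
Since $\ell\leq K-1$, Lemma \ref{lem:structure}(c) gives $z_N-z_{K-1}=O(\Delta)$. Apply Lemma \ref{lem:linear} and Lemma \ref{lem:structure}(a) for $j=K-2,\ldots,1$ in turn. This shows that every difference $z_{j+1}-z_j$ is $O(\Delta)$. Since $\sigma>1$, we also have $z_1=O(\Delta)$. Thus $z_N=O(\Delta)$, and Lemma \ref{lem:structure}(d) gives $M=O(\Delta)$. This is the first claim. The second is proven in Appendix C.
\end{IEEEproof}

\begin{cor}
For arbitrary $N$ and $K$, we have $R_{lin}(M)=R^*(M)$ for all sufficiently small $M$ if and only if $N\leq K$ or $N\geq K(K+1)/2$.
\end{cor}
\begin{IEEEproof}
If $N\leq K$, the linear code of \cite{chen} is optimal for $M\leq1/K$. If $N\geq K(K+1)/2$, the linear code of \cite{man} is optimal for $M\leq N/K$, as shown in \cite{yma}. In all other cases \eqref{eq:range} holds. Theorems \ref{thm:main}(b) and \ref{thm:linear} then give $R^*(M)<R_{lin}(M)$ for all small $M>0$.
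\end{IEEEproof}

\section{Conclusions}

The memory-rate tradeoff of coded caching has no finite algebraic description in general, and four files with three users are enough to see this. Near zero memory the curve leaves its tangent line at a rate that involves a logarithm. Capturing this behavior takes infinitely many codes and infinitely many linear inequalities.

Several questions remain. We have not determined the exact order of $G(M)$, since the two bounds of Theorem \ref{thm:main} differ by a factor of $(\log(1/M))^{1/2+o(1)}$. Corollary \ref{cor:main} does not cover systems with integer $\sigma$, or systems outside the range \eqref{eq:range}. Finally, our code needs very long files and very small caches to improve on linear codes, and we do not know how large the improvement can be at practical cache sizes.

\section*{Appendix A --- Proof of Lemma \ref{lem:structure}}

We let the users decode one after another, each being given the caches and files of the earlier ones. This is the argument behind the acyclic bound for index coding \cite{bbjk}\cite{neely}. Its use for caching, together with the averaging over files and users, follows \cite{yma}. We keep track of the loss in every step. For $k\in[K]$ define:
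\begin{align*}
m_k&=\tfrac1kH(Z_{[k]}|W_{[k-1]}) \\
x_k&=\tfrac1kI(W_k;Z_{[k]}|W_{[k-1]}) \\
\epsilon_k&=I(X;Z_k|Z_{[k-1]},W_{[k-1]}) \\
\tau_k&=I(Z_k;Z_{[k-1]}|W_{[k-1]})
\end{align*}
Note that $\tau_1=0$ and $\delta_k\leq\epsilon_k+\tau_k$. Also define $y_j=H(Z_1|W_{[j-1]})$. Since $Z_1$ is a function of the files, $y_j=z_j+\cdots+z_N$.

Because user $k$ decodes $W_k$:
\begin{align*}
&H(X|Z_{[k-1]},W_{[k-1]})-H(X|Z_{[k]},W_{[k]}) \\
&\qquad=\epsilon_k+I(X;W_k|Z_{[k]},W_{[k-1]}) \\
&\qquad\geq\epsilon_k+1-kx_k-\zeta
\end{align*}
Summing over $k$ gives:
\begin{equation} \label{eq:chain}
R\geq K-\sum_{k=1}^Kkx_k+\sum_{k=1}^K\epsilon_k-K\zeta
\end{equation}
Given $W_{[k-1]}$, the other $N_k$ files are independent. By symmetry, each has mutual information $kx_k$ with $Z_{[k]}$. Hence:
\begin{equation} \label{eq:xk}
x_k\leq m_k/N_k
\end{equation}

Fix $k\geq2$. By symmetry, the numbers $\alpha_i=H(Z_i|Z_{[i-1]},W_{[k-1]})$ for $i\in[k]$ are non-increasing, with $\alpha_1=y_k$ and $\alpha_k=y_k-\tau_k$. Their average is $m_k$, so:
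\begin{equation} \label{eq:mk}
y_k-\tau_k\leq m_k\leq y_k
\end{equation}
This also holds for $k=1$. The average of $\alpha_1,\ldots,\alpha_{k-1}$ is $m_{k-1}-x_{k-1}$. Define $h_k=m_{k-1}-x_{k-1}-m_k$. Then:
\begin{equation} \label{eq:hk}
h_k=\frac{\sum_{i<k}(\alpha_i-\alpha_k)}{k(k-1)}\geq\frac{\tau_k}{k(k-1)}
\end{equation}

Define $\lambda_k=\sigma$ for $k\leq\ell$, and $\lambda_k=\rho_k$ for $\ell\leq k\leq K+1$. For $k\in[K]$ define:
\[ g_k=\lambda_km_k-kx_k-\lambda_{k+1}(m_k-x_k) \]
Using \eqref{eq:rho}:
\[ g_k=\begin{cases}(\sigma-k)x_k&\mbox{if $k<\ell$}\\ (k-\rho_{k+1})(m_k/N_k-x_k)&\mbox{if $k\geq\ell$}\end{cases} \]
For $k<\ell$ we have $k\leq\sigma$. For $k\geq\ell$ we have $\rho_{k+1}\leq\sigma<k$. So all $g_k$ are non-negative, by \eqref{eq:xk}. Summing the definition of $g_k$, and using $\lambda_{K+1}=0$, gives:
\[ \sigma m_1-\sum_{k=1}^Kkx_k=\sum_{k=1}^Kg_k+\sum_{k=2}^K\lambda_kh_k \]
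Substituting this into \eqref{eq:chain} yields:
\[ \Delta\geq\zeta+\sigma(M-m_1)+\sum_{k=1}^K(\epsilon_k+g_k)+\sum_{k=2}^K\lambda_kh_k \]
Every term on the right is non-negative, so each is at most $\Delta$. In particular $\zeta\leq\Delta$, and all $\epsilon_k$ and $h_k$ are $O(\Delta)$. By \eqref{eq:hk}, so are all $\tau_k$. This proves (a).

For $k\leq K-1$, \eqref{eq:mk} now gives:
\[ z_k=y_k-y_{k+1}=m_k-m_{k+1}+O(\Delta)=x_k+O(\Delta) \]
If $j<\sigma$, then $g_j\leq\Delta$ gives $x_j=O(\Delta)$. This proves (b). Similarly, $g_\ell\leq\Delta$ gives $m_\ell-N_\ell x_\ell=O(\Delta)$. Because $\ell\leq K-1$, it follows that:
\[ \sum_{j=\ell}^N(z_j-z_\ell)=y_\ell-N_\ell z_\ell=O(\Delta) \]
The summands are non-negative, which proves (c). Finally, $Nz_N\geq y_1=m_1\geq M-O(\Delta)$, which proves (d).

\section*{Appendix B --- Proof of Lemma \ref{lem:tests}}

Let $r=n^n$, so that $q=r^n$. Norms are Euclidean. Define:
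\[ L=\left\lfloor\frac{r}{2K^K\sqrt n}\right\rfloor \: \: , \: \: \theta=\frac{1}{16K^K} \]

\emph{The sets $\script{V}$ and $\script{C}$:} Let $\script{V}$ be the set of tuples $(\xi_\ell,\ldots,\xi_K)$ of points of $\mathbb{Z}^n$ with norm at most $r/2$. Then $|\script{V}|\leq(r+1)^{nK}\leq(2^nq)^K$.

Consider all tuples $(P_\ell,\ldots,P_K)$, where $P_i$ is a polynomial in one variable, of degree less than $i$, with coefficients in $\{0,\ldots,L-1\}^n$. There are $L^{ns}$ such tuples. For $j\in[K]$ we have $\norm{P_i(j)}\leq K^KL\sqrt n\leq r/2$. So each tuple defines a word $w\in\script{V}^K$ by:
\[ w_j=(P_\ell(j),\ldots,P_K(j)) \]
All degrees are less than $K$, so different tuples give different words.

For each $i$, form the Gram matrix of $P_i(1),\ldots,P_i(K)$. Its entries are integers of absolute value at most $r^2/4$. The sequence of these matrices therefore takes at most $(r^2+1)^{K^3}$ values. Let $\script{C}$ be a largest set of words on which it is constant. Then:
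\[ |\script{C}|\geq\frac{L^{ns}}{(r^2+1)^{K^3}}\geq q^s2^{-O(n\log n)} \]

\emph{The tests:} Fix $k$. The numbers $D_{ij}=\norm{P_i(j)-P_i(k)}^2$ are the same for all words in $\script{C}$. Draw $v_\ell,\ldots,v_K$ independently and uniformly from the ball of radius $r$ about the origin of $\mathbb{R}^n$. For $j\neq k$, let $\script{A}_j$ be the set of $\xi\in\script{V}$ such that:
\[ \big|\norm{\xi_i-v_i}^2-D_{ij}\big|\leq\theta \: \: \: \: \forall i\in\{\ell,\ldots,K-1\} \]
Let $\script{A}_k$ be the set of $\xi\in\script{V}$ with $\norm{\xi_K-v_K}\leq1/4$.

\emph{Property (b):} Take two words of $\script{C}$. For each $i$ their Gram matrices agree, so an orthogonal map of $\mathbb{R}^n$ carries the points $P_i(1),\ldots,P_i(K)$ of one word to those of the other. The set $T(w)$ depends only on the distances $\norm{P_i(j)-v_i}$. The vectors $v_i$ are independent, and their distributions are invariant under orthogonal maps. This proves (b).

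\emph{Property (a) and the upper bound in (c):} Fix $w\in\script{C}$, and let $e_i=v_i-P_i(k)$. Say that $i$ is \emph{pinned} if $\norm{e_i}\leq1/4$. These events are independent over $i$, and each has probability at most $r^{-n}=1/q$. Define:
\begin{align}
f_i(x)&=\norm{P_i(x)-v_i}^2-\norm{P_i(x)-P_i(k)}^2 \nonumber \\
&=\norm{e_i}^2-2\langle P_i(x)-P_i(k),e_i\rangle \label{eq:f}
\end{align}
This is a real polynomial of degree less than $i$, and $f_i(k)=\norm{e_i}^2$. Suppose $i\leq K-1$, and $T(w)$ contains $i$ indices other than $k$. Then $|f_i|\leq\theta$ at these $i$ points. In the Lagrange formula for $f_i(k)$ from these points, each coefficient has absolute value at most $K^{K-1}$. Thus $\norm{e_i}^2\leq K^K\theta=1/16$, and $i$ is pinned. Also, if $k\in T(w)$, then $K$ is pinned.

Now suppose $T(w)=T$ with $|T|\geq\ell$. If $k\notin T$, the indices $\ell,\ldots,|T|$ are pinned. If $k\in T$, the indices $\ell,\ldots,|T|-1$ and $K$ are pinned. In both cases $T$ specifies $|T|-\ell+1$ pinned indices. This proves the upper bound in (c), which is trivial for $|T|<\ell$. If $T=[K]$, all indices are pinned. Then each $P_i(k)$ is the unique integer point within distance $1/4$ of $v_i$. This proves (a).

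\emph{The lower bound in (c):} For each $i$, choose a $K$-dimensional subspace of $\mathbb{R}^n$ that contains $P_i(1),\ldots,P_i(K)$. Write $e_i=e_i'+e_i''$, with $e_i'$ in this subspace and $e_i''$ orthogonal to it. Consider the event:
\begin{equation} \label{eq:event}
\norm{e_i'}\leq\theta/(4r) \: \: , \: \: \norm{e_i''}\leq\theta/2
\end{equation}
On this event $\norm{e_i}\leq\theta\leq1/4$, and \eqref{eq:f} gives $|f_i(j)|\leq\theta^2+2r\norm{e_i'}\leq\theta$ for all $j\in[K]$. So $T(w)=[K]$ whenever \eqref{eq:event} holds for all $i$.

Every point $v_i$ that satisfies \eqref{eq:event} lies in the ball of radius $r$. The product of the unit balls of $\mathbb{R}^K$ and $\mathbb{R}^{n-K}$ contains the unit ball of $\mathbb{R}^n$. Hence \eqref{eq:event} has probability at least:
\[ r^{-n}\left(\frac{\theta}{4r}\right)^K\left(\frac{\theta}{2}\right)^{n-K}\geq q^{-1}2^{-O(n\log n)} \]
Multiplying over the $K-\ell+1$ values of $i$ gives the lower bound. Taking $\Gamma=2^{\kappa n\log n}$ for a large enough constant $\kappa$ completes the proof.

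\section*{Appendix C --- The Linear Bound for Four Files and Three Users}

We use the notation of Appendix A, with $(N,K)=(4,3)$ and $\zeta=0$. Let $\beta=H(Z_{[2]}|W_{[2]})$. By definition:
\[ x_1=y_1-y_2 \: \: , \: \: 2x_2=2y_2-\tau_2-\beta \]
Submodularity and symmetry give $3m_3\leq2\beta-y_3$, so \eqref{eq:xk} gives $3x_3\leq\beta-y_3/2$. Substitute these into \eqref{eq:chain}, and use $\delta_2\leq\epsilon_2+\tau_2$:
\begin{align*}
3-R&\leq y_1+y_2-y_3/2-\delta_2 \\
&=z_1+2z_2+\tfrac32z_3+\tfrac32z_4-\delta_2
\end{align*}
Lemma \ref{lem:linear} gives $5\delta_2\geq2\delta_2\geq2z_2-z_1-z_3$. Since $z_3\leq z_4$ and $z_1+\cdots+z_4\leq M$, we obtain:
\[ 5(3-R)\leq6z_1+8z_2+\tfrac{17}{2}z_3+\tfrac{15}{2}z_4\leq8M \]
This is the claimed bound.

\end{document}
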